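\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Limits of Guaranteed Stability in Topological Distance Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a topological distance game, agents occupy nodes of a graph and want to be near their friends and far from their enemies.
Jump stable assignments are known to exist if utilities are symmetric, or if they are non-negative and acyclic.
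We show that this is essentially the whole story.
Call a utility profile \emph{layer-symmetric} if positive rescaling makes it symmetric within each strongly connected component.
Such profiles always admit a stable assignment.
For \emph{every} other profile, however close to symmetric, replacing agents by teams of mutual friends can destroy all stable assignments on a complete $4$-partite graph, and deciding existence becomes \NP-complete.
Layer symmetry is thus the unique maximal domain among those closed under this replacement.
We also determine exactly which topology graphs and which friendship graphs guarantee existence and convergence, and we prove a conjecture of Bullinger and Suksompong on the running time of the jump dynamics.
\end{abstract}

\section{Introduction}

Suppose that you have to seat several delegations at a summit.
Within each delegation, all feelings are mutual.
Between delegations they are mutual too, except that one delegation is keener on another than the other way around, perhaps by one part in a million.
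Can you be sure that there is a seating in which nobody wants to move to an empty chair?

\citet{BS24} introduced \emph{topological distance games (TDGs)} to study questions of this kind.
Agents are placed on a graph, and an agent's utility for another agent is discounted by the distance between them.
An assignment is \emph{jump stable} if no agent gains by moving to an empty node.
The model contains additively separable hedonic games, where jump stability becomes Nash stability.

Two conditions are known to guarantee stability on every topology: symmetric utilities, and non-negative utilities with an acyclic friendship graph.
Both are restrictive.
On the other hand, the known counterexamples use strong asymmetry, such as one agent chasing another who runs away.
This leaves room for much broader existence theorems, and \citet{BS24} asked for a characterization of the topology graphs and friendship graphs that guarantee stability or convergence.
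We give such characterizations.
We also answer the question behind theirs: how much symmetry does stability need?

\subsection{Our Results}

Draw an arc from $i$ to $j$ if agent~$i$ has non-zero utility for agent~$j$, and call the strongly connected components \emph{layers}.
A profile is \emph{layer-symmetric} if, after each agent's utilities are multiplied by a suitable positive number, any two agents in the same layer value each other equally.
In Section~\ref{sec:warmup}, we observe that the jump dynamics always converges for such profiles.
This covers both known guarantees.

Our main result, in Section~\ref{sec:main}, is the converse.
Fix any profile that is not layer-symmetric and any distance factor function.
We show that the agents can be replaced by teams, with symmetric non-negative utilities inside each team and the original utilities between teams, so that no stable assignment exists on a complete $4$-partite graph.
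Moreover, deciding existence is \NP-complete for each such fixed profile.
Hence no existence theorem whose hypothesis survives the formation of teams can go beyond layer symmetry.
The result also holds within the class of non-negative utilities, and it has a counterpart for hedonic games.

The remaining results do not involve teams.
In Section~\ref{sec:single}, we consider the reciprocal distance factor function and agents who all dislike one another.
Such a profile has a stable assignment on every topology if and only if it is layer-symmetric.
The same is true for agents who all like one another if edges may have lengths.

In Section~\ref{sec:graphs}, we answer the characterization question.
A topology guarantees stability for all utilities if and only if it is complete, edgeless, a star, or a clique plus an isolated node.
A friendship graph guarantees stability for all non-negative utilities if and only if it has no directed cycle of length at least three.
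In both cases, the same condition characterizes convergence.

Finally, in Section~\ref{sec:dynamics}, we show that under the reciprocal distance factor function, an arbitrary profile guarantees convergence exactly when it is layer-symmetric.
We also confirm the conjecture of \citet{BS24} that acyclic games can have exponentially long jump sequences on topologies with a constant number of components.

\subsection{Related Work}

The closest work is that of \citet{BS24}.
Besides the two guarantees above, they proved that deciding existence is \NP-complete in general, and they obtained results for paths, cycles, and trees when agents have one or two friends.
\citet{DEKS24} studied individual rationality in TDGs.
Jump stability has also been examined in games with ideal distances \citep{ACLNW25,DEGKS26} and with anonymous preferences \citep{DESV26}.

For hedonic games, the guarantee under symmetry is due to \citet{BJ02}, and \citet{Suk15} extended it beyond additive utilities.
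Without symmetry, existence is \NP-hard to decide \citep{SD10}, as it is for anti-coordination games on directed graphs \citep{KPR13}.
Those reductions choose the asymmetric utilities freely.
In our setting the asymmetry is prescribed and may be arbitrarily small, and only symmetric utilities can be chosen.

Our warm-up uses standard ideas.
Rescaling leads to a weighted potential \citep{MS96}, and the possibility of rescaling is governed by Kolmogorov's cycle criterion \citep{Kel79}.
\citet{BKS23} used both facts to prove convergence in public goods games on directed networks, where they also treated acyclic networks.

Our main theorem belongs to a line of results showing that a known sufficient condition for stability is necessary.
Examples include gross substitutes \citep{GS99}, pairwise alignment \citep{Pyc12}, and potentials in congestion and cost sharing games \citep{HK12,GMW14}.
In the last two settings, a counterexample can give each player her own strategy set.
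In a TDG, every agent may use every node, so a construction must rule out the assignments in which agents occupy places intended for others.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$.
A \emph{profile} $u$ on a set $N$ of $n$ agents specifies a real number $u_i(j)$ for all $i,j\in N$, with $u_i(i)=0$.
Its \emph{friendship graph} has an arc $(i,j)$ whenever $u_i(j)>0$.
A TDG consists of a profile, a finite simple \emph{topology graph} $G=(V,E)$ with $|V|>n$, and a strictly decreasing \emph{distance factor function} $f\colon\mathbb Z_{\ge1}\to\mathbb R_{>0}$.
The function $f(k)=1/k$ is called \emph{reciprocal}.
For distinct nodes, let $K(v,w)=f(d_G(v,w))$ if they lie in the same component, and $K(v,w)=0$ otherwise.

An \emph{assignment} is an injection $\lambda\colon N\to V$.
It gives agent~$i$ the utility
\[
u_i(\lambda)=\sum_{j\ne i}u_i(j)\,K(\lambda(i),\lambda(j)).
\]
A move of one agent to an empty node is a \emph{beneficial jump} if it strictly increases her utility.
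An assignment without such a move is \emph{jump stable}, or simply \emph{stable}.
The jump dynamics \emph{converges} if there is no infinite sequence of beneficial jumps.
Convergence implies that a stable assignment exists.

\begin{definition}
The \emph{dependency graph} of $u$ has an arc $(i,j)$ whenever $u_i(j)\neq0$.
Its strongly connected components are the \emph{layers}.
The profile is \emph{layer-symmetric} if there are numbers $\gamma_i>0$ such that $\gamma_iu_i(j)=\gamma_ju_j(i)$ whenever $i$ and $j$ lie in the same layer.
\end{definition}

\begin{definition}
An \emph{expansion} $\hat u$ of $u$ replaces each agent $i$ by a possibly empty \emph{team} $T_i$, such that
\begin{itemize}
\item $\hat u_x(y)=u_i(j)$ for $x\in T_i$ and $y\in T_j$ with $i\ne j$, and
\item $\hat u_x(y)=\hat u_y(x)$ for $x$ and $y$ in the same team.
\end{itemize}
The expansion is \emph{friendly} if all utilities within teams are non-negative.
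\end{definition}

Expansions preserve symmetry.
They also preserve layer symmetry: two agents in the same layer of $\hat u$ come from the same layer of $u$, so we may give every member of $T_i$ the factor $\gamma_i$.

\section{Warm-Up: Layer-Symmetric Utilities}
\label{sec:warmup}

We start with the positive result.
Its proof combines the two potential arguments of \citet[Theorems 3.1 and 5.1]{BS24}.

\begin{theorem}\label{thm:positive}
For any distance factor function and any topology, the jump dynamics of a layer-symmetric profile converges.
\end{theorem}

\begin{proof}
Order the layers $C_1,\dots,C_m$ so that every arc leaving a layer ends in an earlier one.
Writing $K_{ij}=K(\lambda(i),\lambda(j))$, let
\[
\Phi_a(\lambda)=\sum_{i\in C_a}\gamma_i\Bigl(\frac12\sum_{j\in C_a\setminus\{i\}}u_i(j)K_{ij}+\sum_{j\notin C_a}u_i(j)K_{ij}\Bigr).
\]
A jump by $i\in C_a$ leaves $\Phi_1,\dots,\Phi_{a-1}$ unchanged.
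By layer symmetry, it changes $\Phi_a$ by $\gamma_i$ times her gain.
Thus every beneficial jump increases $(\Phi_1,\dots,\Phi_m)$ lexicographically.
\end{proof}

Next, we identify the two ways in which layer symmetry can fail.

\begin{lemma}\label{lem:obstruction}
If $u$ is not layer-symmetric, then after renaming the agents it contains one of the following.
\begin{itemize}
\item A \emph{conflict}: agents $1,2$ with $u_1(2)u_2(1)<0$.
\item A \emph{twisted cycle}: agents $1,\dots,\ell$ with $\ell\ge3$, indexed modulo $\ell$, such that non-consecutive agents have utility $0$ for each other, and there are positive rationals $\sigma_t$ with
\begin{equation}\label{eq:twist}
|u_t(t+1)|\,\sigma_t>|u_t(t-1)|\,\sigma_{t-1}\qquad\text{for all }t.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Assume that there is no conflict.
Give each arc $(i,j)$ of the dependency graph the ratio $u_j(i)/u_i(j)\ge0$.
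Call a directed cycle \emph{balanced} if its ratios have product $1$.

Suppose first that all directed cycles are balanced.
Every arc within a layer lies on a cycle, so its ratio is positive and its reverse is an arc with the reciprocal ratio.
Also, every closed walk has product $1$.
Fix a root in each layer.
The product along a walk from the root to $j$ then depends only on $j$.
Taking $\gamma_j$ to be its reciprocal shows that $u$ is layer-symmetric, a contradiction.

Hence there is a shortest unbalanced cycle $1,\dots,\ell$.
Cycles of length two are balanced, so $\ell\ge3$.
Suppose that an arc joins two non-consecutive agents.
It lies on a shorter cycle, so its ratio is positive and its reverse is an arc as well.
These two arcs split our cycle into two shorter, balanced cycles.
Multiplying their products shows that our cycle is balanced, a contradiction.

If the product of our cycle exceeds $1$, reverse the cycle.
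We then have $\prod_t|u_t(t-1)|<\prod_t|u_t(t+1)|$.
Choose $\eta>0$ such that the numbers $q_t=(|u_t(t-1)|+\eta)/|u_t(t+1)|$ have product $1$.
Then $\sigma_t=q_1\cdots q_t$ satisfies \eqref{eq:twist}, and so do nearby rationals.
\end{proof}

\section{The Maximal Domain}
\label{sec:main}

Let $Q_n$ be the complete $4$-partite graph whose parts have $n$ nodes each.
We can now state our main result.

\begin{theorem}\label{thm:main}
For any distance factor function and any profile $u$, the following are equivalent.
\begin{enumerate}[(i)]
\item The profile $u$ is layer-symmetric.
\item The jump dynamics converges for every expansion of $u$ on every topology.
\item For every $n$, every friendly expansion of $u$ with $n$ agents has a stable assignment on $Q_n$.
\end{enumerate}
For each fixed rational $u$ that is not layer-symmetric, it is \NP-complete to decide whether a given friendly expansion with $n$ agents has a stable assignment on $Q_n$.
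\end{theorem}

\begin{corollary}
A class of profiles that is closed under friendly expansions guarantees a stable assignment on every topology if and only if all its members are layer-symmetric.
\end{corollary}

Friendly expansions of non-negative profiles are non-negative, so the corollary also identifies the maximal domain within non-negative utilities.

Theorem~\ref{thm:positive} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).
For the rest of the proof, fix a profile $u$ that is not layer-symmetric.
Let $1,\dots,\ell$ be the agents from Lemma~\ref{lem:obstruction}, with $\ell=2$ for a conflict.
All other teams will be empty.
Note that $u_t(t+1)\ne0$ for $t<\ell$.
Constants in $O(\cdot)$ depend only on $u$.

The proof has three steps.
First, we make the teams agree on a labeling of the four parts of $Q_n$, which lets us attach an arbitrary fee to each agent's use of each part.
Second, we use fees to build a ring of groups, each of which is forced to follow the next, with an inconsistent outcome.
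Third, we add a switch that can freeze the ring exactly when a formula is satisfiable.

We call the parts of $Q_n$ \emph{rooms}.
The \emph{load} of room $r$ for agent $x$ is the sum of $\hat u_x(y)$ over the agents $y$ in $r$.
Her utility in that room equals $f(1)\sum_y\hat u_x(y)$ minus $f(1)-f(2)$ times the load.
She can always jump to any other room.
Therefore, an assignment is stable if and only if every agent is in a room of minimum load for her.
In particular, the decision problem is in \NP.

A \emph{room game} is a friendly expansion, whose agents we call \emph{players}, together with a \emph{fee} $c_x(r)\in\mathbb R$ for each player $x$ and room $r\in[4]$.
In an \emph{equilibrium}, every player is in a room that minimizes her fee plus her load.

\begin{lemma}\label{lem:fees}
For every room game, there is a friendly expansion of $u$, say with $n$ agents, that has a stable assignment on $Q_n$ if and only if the room game has an equilibrium.
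For rational data, it can be constructed in time polynomial in the size of the room game and in $\max_{x,r}|c_x(r)|$.
\end{lemma}

\begin{proof}
Let $P$ be the set of players.
We add four \emph{blocks} of agents to each team, and four \emph{leaders} to team~$\ell$.

\emph{Blocks.}
Number the blocks $1,\dots,4\ell$, starting with those of team~$\ell$, then those of team $\ell-1$, and so on.
Block $k$ belongs to team $\tau(k)$.
It will have a rational \emph{mass} $\mu_k>0$ and a \emph{target room} $r_k$, and the four blocks of a team will have different targets.
Let $w_{kj}$ be the utility of a member of block $k$ for a member of block $j$.
This is $u_{\tau(k)}(\tau(j))$ if the teams differ.
Otherwise we choose $w_{kj}=w_{jk}\ge0$, with $w_{kk}=0$.
Define
\[
h_k(r)=\sum_{j<k:\;r_j=r}\mu_jw_{kj},
\qquad
e_t(r)=\sum_{j:\;\tau(j)>t,\;r_j=r}\mu_j\,u_t(\tau(j)).
\]
We will ensure that $e_t$ takes four distinct values for each $t<\ell$, and that
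\begin{equation}\label{eq:gap}
h_k(r)-h_k(r_k)>\sum_{j>k}\mu_j|w_{kj}|\qquad\text{for all }k>4\text{ and }r\ne r_k.
\end{equation}

We add the blocks in order, maintaining \eqref{eq:gap} for those added so far.
For $k,j\le4$, let $r_k=k$ and $w_{kj}=0$.
Now let $k$ be the $i$-th block of a team $t<\ell$.
Let $r_k$ be the room with the $i$-th smallest value of $e_t$.
Fix $D>\max e_t-\min e_t$, and put $w_{kj}=D/\mu_j$ for each earlier block $j$ of team~$t$.
Then $h_k$ equals $e_t+D$ on the targets of these earlier blocks and equals $e_t$ elsewhere.
So $r_k$ is its unique minimizer.

It remains to choose $\mu_k$.
No utility chosen so far depends on it, so every sufficiently small value preserves the earlier inequalities \eqref{eq:gap}.
If block $k$ belongs to team $t+1$, then choosing $\mu_k$ determines $e_t(r_k)$, as an affine function of $\mu_k$ with slope $u_t(t+1)\ne0$.
By avoiding at most three values of $\mu_k$, we keep the values of $e_t$ distinct.
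All these choices depend only on $u$.

Block $k$ now receives $S\mu_k$ members, where $S\ge\max_{x,r}|c_x(r)|$ is a large common multiple of the denominators of the masses.

\emph{Players.}
Let $E_t(r)$ be the sum of $\mu_ju_t(\tau(j))$ over all blocks $j$ with $\tau(j)\ne t$ and $r_j=r$.
Put $C=1+\max_{t,r}|E_t(r)|$.
A player $x$ of team $t$ and a member of a block $k$ of team $t$ have the mutual utility
\[
\frac{C-E_t(r_k)+c_x(r_k)/S}{\mu_k}\in\Bigl[0,\frac{2C}{\mu_k}\Bigr].
\]
If all blocks are in their target rooms, they contribute exactly $SC+c_x(r)$ to the load of room $r$ for $x$.

\emph{Leaders.}
Leader $i\in[4]$ has mutual utility $W$ with the members of the blocks $k\in[4]\setminus\{i\}$, mutual utility $W'$ with the other leaders, and mutual utility $0$ with the rest of team~$\ell$.
Choose $W$ larger than the sum of the absolute values of the utilities that any member of blocks $1,\dots,4$ has for non-leaders.
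Then choose $W'$ larger than the corresponding sum for any leader.

\emph{Stable assignments.}
If two leaders share a room, one of them gains by moving to a room without a leader.
If all are in different rooms, none wants to move.
So in a stable assignment we may name the rooms such that leader $i$ is in room $i$.
By the choice of $W$, the members of each block $k\le4$ then strictly prefer room~$k$.

Suppose that $k>4$ and that all earlier blocks are in their target rooms.
For a member of block $k$, the load of a room $r\ne r_k$ exceeds that of $r_k$ by at least
\[
S\Bigl(h_k(r)-h_k(r_k)-\sum_{j>k}\mu_j|w_{kj}|\Bigr)-O(|P|+1),
\]
wherever the remaining agents are.
By \eqref{eq:gap}, this is positive for a suitable $S=O(|P|+1+\max|c_x(r)|)$.

By induction, every stable assignment puts all blocks in their target rooms.
Conversely, when the leaders and blocks are placed in this way, none of them wants to move, wherever the players are.
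In this placement, the leaders and blocks contribute $c_x(r)$ plus a constant to the load of room $r$ for player $x$.
The lemma follows.
\end{proof}

From now on, each player $x$ has two permitted rooms $r_x^+$ and $r_x^-$, and prohibitive fees for the other two.
We record her choice as a \emph{spin} $s_x\in\{+1,-1\}$.
Her \emph{direction} is $\delta_x=\mathbf e_{r_x^+}-\mathbf e_{r_x^-}$, where $\mathbf e_1,\dots,\mathbf e_4$ are the unit vectors of $\mathbb R^4$.
The indicator vector of her room is a fixed vector plus $s_x\delta_x/2$.
Hence twice the amount that $x$ saves by choosing $r_x^+$ instead of $r_x^-$ is her \emph{field}
\[
\varphi_x=\beta_x+\sum_{y\ne x}J_{xy}s_y,\qquad\text{where}\quad J_{xy}=-\hat u_x(y)\ip{\delta_x}{\delta_y}.
\]
We can give the \emph{bias} $\beta_x$ any value, using fees of size $O(1+|\beta_x|+\sum_y|\hat u_x(y)|)$.
Call $x$ \emph{content} if $s_x\varphi_x\ge0$.
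The equilibria are the spin vectors under which all players are content.

The next lemma provides the ring.
It tolerates $k$ extra players, whom we need only for the hardness result.

\begin{lemma}\label{lem:ring}
For every $k\ge0$, there are a set $R$ of $O(k+1)$ players with zero biases and utilities of size $O(k+1)$, a player $p\in R$ in team $\ell$, and a direction $\delta^*$ with $\ip{\delta^*}{\delta_p}\ne0$, with the following property.
Add to team $\ell$ any $k$ \emph{outsiders} who have direction $\delta^*$ and mutual utility $0$ with their teammates in $R$.
Then, whatever the spins of the outsiders are:
\begin{enumerate}[(a)]
\item no choice of spins makes all players in $R$ content;
\item for either spin of $p$, some choice of spins makes all players in $R\setminus\{p\}$ content.
\end{enumerate}
\end{lemma}

\begin{proof}
For a conflict, let $R$ consist of a player $q$ in team~$1$ with direction $\mathbf e_1-\mathbf e_2$ and a player $p$ in team~$2$ with direction $\mathbf e_2-\mathbf e_3$.
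Take $\delta^*=\mathbf e_3-\mathbf e_4$.
Then $\varphi_q=u_1(2)s_p$ and $\varphi_p=u_2(1)s_q$, and both statements are immediate.

Now consider a twisted cycle, and recall that index $0$ stands for agent $\ell$.
The set $R$ consists of $p$ and groups $A_0,A_1,\dots,A_\ell$, where $A_t$ belongs to team~$t$.
Thus $A_0$ and $A_\ell$ are different groups of team $\ell$.
The members of $A_t$ have direction $\delta_t$, where
\[
\delta_0=\mathbf e_1-\mathbf e_4,\qquad
\delta_1=\mathbf e_1-\mathbf e_2,\qquad
\delta_2=\dots=\delta_{\ell-1}=\mathbf e_2-\mathbf e_3,\qquad
\delta_\ell=\mathbf e_3-\mathbf e_4.
\]
Within teams, all utilities not involving $p$ are $0$.
We have $\kappa_t:=|\ip{\delta_t}{\delta_{t+1}}|>0$ for $0\le t<\ell$, while $\ip{\delta_0}{\delta_{\ell-1}}=\ip{\delta_1}{\delta_\ell}=0$.
Since the cycle has no chords, groups affect each other's fields only along the path $A_0,A_1,\dots,A_\ell$.

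Define rationals $m_0=1,m_1,\dots,m_\ell$ by $\kappa_tm_tm_{t+1}=\sigma_t$.
Group $A_t$ has $Mm_t$ members, where $M$ is a large common multiple of the denominators.
Write $a_t=|u_t(t+1)|\sigma_t$ and $b_t=|u_t(t-1)|\sigma_{t-1}$, so that $a_t>b_t$ by \eqref{eq:twist}, and $a_0=a_\ell$.
Consider the field of a member of $A_t$.
If $t<\ell$ and all members of $A_{t+1}$ have the same spin, they contribute $\pm Ma_t/m_t$.
If $t>0$, the members of $A_{t-1}$ contribute at most $Mb_t/m_t$ in absolute value.

Choose rationals $\alpha,\alpha'$ with $a_\ell>\alpha>\alpha'>b_\ell$.
The direction $\delta_p=\delta^*$ will be either $\mathbf e_1-\mathbf e_4$ or $\mathbf e_1-\mathbf e_3$.
Neither is orthogonal to $\delta_0$ or to $\delta_\ell$.
We can therefore choose positive mutual utilities such that
\[
|J_{px}|=M\alpha/m_0\quad\text{for }x\in A_0,
\qquad
|J_{px}|=M\alpha'/m_\ell\quad\text{for }x\in A_\ell.
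\]

Say that a player \emph{follows} a set of players if, whenever they all have the same spin, their contribution to her field exceeds all other contributions combined in absolute value.
For a suitable $M=O(k+1)$, the following hold.
\begin{itemize}
\item The members of $A_\ell$ follow $p$, because $\alpha'>b_\ell$.
\item For $0<t<\ell$, the members of $A_t$ follow $A_{t+1}$.
Indeed, $a_t>b_t$, and $p$ and the outsiders contribute only $O(k+1)$.
\item The members of $A_0$ follow $A_1$, because $a_0>\alpha$.
\item Player $p$ follows $A_0$.
This group contributes $\pm M^2\alpha$, while $A_\ell$ contributes at most $M^2\alpha'$ and the other groups contribute $O(M)$.
\end{itemize}
Given $s_p$, go through the groups in the order $A_\ell,\dots,A_0$.
We find exactly one way to make all their members content, and each group is unanimous in it.
This proves~(b).

For these spins, $\varphi_p$ has the sign $\varepsilon s_p$, where $\varepsilon$ is the product of the signs of the coefficients $J$ along the ring $p,A_0,A_1,\dots,A_\ell,p$.
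The product $\ip{\delta_p}{\delta_0}\ip{\delta_p}{\delta_\ell}$ equals $2$ for our first candidate for $\delta_p$ and $-1$ for the second.
So one of the candidates gives $\varepsilon=-1$.
With that choice $p$ is not content, which proves~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:ring} with $k=0$ gives a room game without an equilibrium.
By Lemma~\ref{lem:fees}, statement (iii) fails.
This completes the equivalence.

For \NP-hardness, take a \textsc{3Sat} formula with $d$ clauses, each having three distinct literals.
We use the familiar device of simulating gates by rapidly decreasing weights \citep[cf.][]{SY91}.
Apply Lemma~\ref{lem:ring} with one outsider for each literal, one for each clause, and one further outsider $g$.
Let $B$ be a positive upper bound on $\sum_{y\in R}|J_{xy}|$ over all $x$ that are outsiders or equal to $p$.
Choose polynomially bounded integers with
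\[
W_4>B,\qquad W_3>W_4+B,\qquad W_2>W_3+B,\qquad W_1>dW_2+B.
\]
The outsiders share a direction, so non-negative mutual utilities can produce any symmetric non-positive coefficients among them.
We set the following, and leave all other coefficients between outsiders at $0$.
\begin{itemize}
\item Complementary literals are joined by the coefficient $-W_1$ and have bias $0$.
\item Each clause is joined to its three literals by $-W_2$ and has bias $-2W_2$.
\item Player $g$ is joined to each clause by $-W_3$ and has bias $-(d-1)W_3$.
\end{itemize}
Finally, give $g$ and $p$ a positive mutual utility with $|J_{pg}|=W_4$, and change the bias of $p$ to $J_{pg}$.
Among the players in $R$, this affects only $p$, whose field gains the term $J_{pg}(1+s_g)$.

Whatever the spins in $R$ are, the outsiders are all content if and only if three conditions hold.
Complementary literals have opposite spins.
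A clause has spin $+1$ exactly when all its literals have spin $-1$.
Player $g$ has spin $+1$ exactly when all clauses have spin $-1$.
In other words, the literals encode a truth assignment, and $s_g=+1$ exactly when it satisfies the formula.

If $s_g=-1$, the new term vanishes, and Lemma~\ref{lem:ring}(a) rules out an equilibrium.
If $s_g=+1$, the new term has absolute value $2W_4>B$.
Then $p$ is content with the spin $\operatorname{sgn}J_{pg}$, and Lemma~\ref{lem:ring}(b) yields an equilibrium.
So the room game has an equilibrium if and only if the formula is satisfiable.
All fees are polynomially bounded, and Lemma~\ref{lem:fees} completes the reduction.
\end{proof}

The construction also works for additively separable hedonic games.
There the agents form any number of coalitions, and an agent's utility is the sum of her utilities for the members of her coalition.
A partition is \emph{Nash stable} if nobody gains by joining another, possibly empty, coalition.

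\begin{theorem}
Let $u$ be non-negative.
Every expansion of $u$ has a Nash stable partition if and only if $u$ is layer-symmetric.
\end{theorem}

\begin{proof}
Nash stability for $n$ agents is jump stability on $n$ disjoint cliques of size $n$, so Theorem~\ref{thm:positive} gives one direction.
For the other, apply Lemma~\ref{lem:ring} with $k=0$ to $-u$, and then carry out the construction of Lemma~\ref{lem:fees}.
Negating the result turns load minimization into utility maximization for an expansion of $u$.
The number of rooms is now unlimited, so we make three changes before negating.

First, the members of block $k\le4$ have mutual utility $-W$ with leader $k$ and $0$ with the other leaders.
The leaders still occupy four different rooms, named $1,\dots,4$, and these blocks join them.
Second, $e_t$ is negative on these four rooms and zero on all others.
With $D>\max|e_t|$, the room $r_k$ is the unique minimizer of $h_k$ among all rooms, so we can require \eqref{eq:gap} for all rooms.
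Third, we replace $C$ by $-C$ in the utilities between players and blocks, which remain bounded independently of $S$.
The blocks then contribute $-SC+c_x(r)$ to the load of each room $r\in[4]$, so for large $S$ every player strictly prefers these rooms to all others.

As before, a stable outcome would yield an equilibrium of the room game, which has none.
\end{proof}

\section{Individual Profiles}
\label{sec:single}

We now show that teams are not needed if all utilities between distinct agents are non-zero and have the same sign.
Such a profile has a single layer.
In a \emph{weighted topology}, edges have positive lengths and distances are measured accordingly.

\begin{theorem}\label{thm:single}
Consider the reciprocal distance factor function.
\begin{enumerate}[(a)]
\item Let $u_i(j)<0$ for all $i\ne j$.
Then $u$ has a stable assignment on every connected topology if and only if it is layer-symmetric.
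\item Let $u_i(j)>0$ for all $i\ne j$.
Then $u$ has a stable assignment on every connected weighted topology if and only if it is layer-symmetric.
\end{enumerate}
\end{theorem}

The idea is to place the agents on circles, in a way that is invariant under a common rotation.
Stability then imposes $n$ equations on $n-1$ relative angles.
One equation is redundant if the profile is layer-symmetric, and otherwise there is generically no solution.
A related effect is known in physics, where non-reciprocal interactions cause perpetual rotation \citep{FHLV21}.

\begin{lemma}\label{lem:circles}
Let $w$ be a profile that is not layer-symmetric and has $w_i(j)>0$ for all $i\ne j$.
There are a finite set $X$ with $|X|>n$ and a symmetric function $\kappa\colon X\times X\to[-1,1]$ with the following property.
Whenever the agents occupy distinct points $x_1,\dots,x_n$, some agent $i$ can strictly increase $\sum_{j\ne i}w_i(j)\kappa(x_i,x_j)$ by moving to an unused point.
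\end{lemma}

\begin{proof}
Let $\mathcal H$ be the real vector space of Hermitian $n\times n$ matrices with zero diagonal.
Define $\Lambda\colon\mathcal H\to\mathbb R^n$ by $\Lambda(H)_i=\sum_jw_i(j)\operatorname{Im}H_{ij}$.
A vector $\gamma$ orthogonal to the image satisfies $\gamma_iw_i(j)=\gamma_jw_j(i)$ for all $i,j$.
If $\gamma\ne0$, its entries are all positive or all negative, which would make $w$ layer-symmetric.
Hence $\Lambda$ is onto, and its kernel has codimension $n$.

Let $\mathbb T$ be the complex unit circle.
Call $H\in\mathcal H$ \emph{bad} if $(\bar z_iH_{ij}z_j)_{i,j}\in\ker\Lambda$ for some $z\in\mathbb T^n$.
We may normalize $z_1=1$, so the bad matrices form a smooth image of $\mathbb T^{n-1}\times\ker\Lambda$.
This manifold has dimension $\dim\mathcal H-1$, so the bad matrices have measure zero.
Thus we can choose $H$ such that $(H_{\pi(i)\pi(j)})_{i,j}$ is not bad for any permutation $\pi$.
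Let $w_{\min}=\min_{i\ne j}w_i(j)$ and $W=\max_i\sum_jw_i(j)$.
By scaling, we may assume that all $|H_{ab}|\le\varepsilon$, where $2\varepsilon W<w_{\min}$.

Let $X=[n]\times\{z\in\mathbb T:z^M=1\}$, which we view as $n$ circles of $M$ points.
Put
\[
\kappa\bigl((a,z),(b,z')\bigr)=
\begin{cases}
\operatorname{Re}(\bar zH_{ab}z')&\text{if }a\ne b,\\
-1&\text{if }a=b.
\end{cases}
\]
This function is symmetric because $H$ is Hermitian.

If two agents share a circle, then another circle is empty.
By moving there, either of the two raises her payoff from at most $-w_{\min}+\varepsilon W$ to at least $-\varepsilon W$, which is a gain.

Otherwise, agent $i$ is at $(\pi(i),z_i)$ for a permutation $\pi$.
The derivative of her payoff with respect to the angle of $z_i$ is $\sum_jw_i(j)\operatorname{Im}(\bar z_iH_{\pi(i)\pi(j)}z_j)$.
By the choice of $H$, these $n$ derivatives never vanish simultaneously on $\mathbb T^n$.
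By compactness, one of them always has absolute value at least some $c>0$ that does not depend on $z$, $\pi$, or $M$.
The second derivatives are bounded by $W$.
So for large $M$, that agent gains by moving to a neighboring point of her circle.
\end{proof}

We will use the following construction twice.
Given symmetric positive integers $d(x,y)$ that satisfy the triangle inequality on a finite set $X$, join each pair $x,y$ by a separate path of length $d(x,y)$.
In the resulting \emph{path realization}, the distance between $x$ and $y$ is exactly $d(x,y)$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Theorem~\ref{thm:positive} and its proof give the positive directions.
So assume that $u$ is not layer-symmetric, and apply Lemma~\ref{lem:circles} to $w=|u|$.
We keep the notation $w_{\min}$ and $W$.

For (b), take the complete graph on $X$ with edge lengths $1/(3+\kappa(x,y))$.
These lie in $[1/4,1/2]$, so they equal the distances.
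Thus $K=3+\kappa$, and no assignment is stable.

For (a), put $d(x,y)=\lceil L(3+\kappa(x,y))\rceil\in[2L,4L]$.
There are finitely many placements on $X$.
So for a large integer $L$, in each of them some agent $i$ can strictly increase $\sum_{j\ne i}w_i(j)d(x_i,x_j)$.
Let $G_0$ be the path realization of $d$, and let $\Delta$ be its diameter.
Obtain $G$ by attaching to each $x\in X$ a \emph{leg}, that is, a path with $P$ new nodes, where $P>2\Delta W/w_{\min}$.
Call the far end of a leg its \emph{tip}.

Suppose that an assignment is stable, and let $h_j$ be the distance of agent $j$ from $G_0$.
Some leg is empty, and its tip is at distance at least $P+h_j$ from each agent $j$.
An agent in $G_0$ is within $\Delta+h_j$ of each $j$, so she would gain by jumping to that tip.
Hence all agents are on legs.
The outermost agent on a leg is at its tip, since otherwise a step outward increases all her distances.

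If a leg holds a second agent $i$, let her jump to the tip of the empty leg.
Her distance from the outermost agent of her old leg grows from at most $P$ to at least $2P$, for a gain of at least $w_{\min}/(2P)$.
Her distance from any other agent $j$ changes from at most $P+h_j+\Delta$ to at least $P+h_j$, for a total loss of at most $W\Delta/P^2$.
This jump is beneficial, a contradiction.

So the agents occupy the tips above distinct points $x_1,\dots,x_n$, and
\[
u_i(\lambda)=-\sum_{j\ne i}\frac{w_i(j)}{2P+d(x_i,x_j)}
=-\frac1{2P}\sum_{j\ne i}w_i(j)+\frac1{4P^2}\sum_{j\ne i}w_i(j)d(x_i,x_j)+O(P^{-3}).
\]
For large $P$, some agent therefore gains by jumping to another tip.
\end{proof}

Part (b) is false without edge lengths.
Take three agents with positive utilities such that agents $2$ and $3$ both like agent~$1$ best.
If the topology has a triangle, place the agents on it.
Otherwise, if it has a path with three nodes, place them on that path with agent~$1$ in the middle.
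Otherwise, place agent~$1$ and her favorite on an edge, if there is one.
Each of these assignments is stable, although such a profile need not be layer-symmetric.
In particular, the teams cannot be dropped from Theorem~\ref{thm:main}.

\section{Topology Graphs and Friendship Graphs}
\label{sec:graphs}

We turn to the characterization question of \citet{BS24}, beginning with topologies.
They noted that stars always admit a stable assignment, and they ruled out connected graphs of diameter at least three.
A zero-sum argument handles all graphs at once.

\begin{theorem}\label{thm:topology}
For any distance factor function and any graph $G=(V,E)$ with $|V|\ge2$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is complete, edgeless, a star, or a clique plus one isolated node.
\item The jump dynamics on $G$ converges for every profile.
\item Every profile with $|V|-1$ agents has a stable assignment on $G$.
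\end{enumerate}
If $G$ is vertex-transitive and neither complete nor edgeless, then (iii) fails even for a profile in which all agents are friends.
\end{theorem}

\begin{proof}
Each graph in (i) has a node $h$ such that $K$ takes a single value $\alpha$ on the pairs avoiding $h$ and a single value $\beta$ on the pairs containing $h$.
Agent $i$ gains $(\beta-\alpha)\sum_ju_i(j)$ by jumping to $h$, loses the same amount by leaving $h$, and is indifferent to all other jumps.
So each agent jumps at most once, and (ii) follows.
Clearly, (ii) implies (iii).

Assume (iii).
Every graph with at most three nodes is listed in (i), so let $n=|V|-1\ge3$.
Let $\mathcal Z$ be the vector space of profiles with $u_i(j)=-u_j(i)$ and $\sum_ju_i(j)=0$ for all $i,j$.
For an assignment $\lambda$ with empty node $h$, the gain of agent $i$ from jumping is the linear function
\[
g_{\lambda,i}(u)=\sum_{j\ne i}u_i(j)\bigl(K(h,\lambda(j))-K(\lambda(i),\lambda(j))\bigr).
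\]
For $u\in\mathcal Z$, we have $\sum_ig_{\lambda,i}(u)=0$.
Indeed, the first terms cancel because $\sum_iu_i(j)=0$, and the second terms cancel because $K$ is symmetric.

Choose $u\in\mathcal Z$ at which none of these finitely many functions vanishes unless it vanishes on all of $\mathcal Z$.
Let $\lambda$ be stable for $u$.
The gains are non-positive and sum to zero, so they are all zero.
Hence each $g_{\lambda,i}$ vanishes on $\mathcal Z$.

For distinct $i,j,k$, the space $\mathcal Z$ contains the profile with utility $1$ along the cycle $i,j,k$, utility $-1$ along its reverse, and $0$ elsewhere.
Evaluate $g_{\lambda,i}$ on these profiles, and write $x_v=K(h,v)$.
We find that for each $v\ne h$, the difference $K(v,w)-x_w$ is a number $c_v$ that does not depend on $w\notin\{v,h\}$.
By the symmetry of $K$, the difference $c_v-x_v$ is a constant $c$.
Therefore
\begin{equation}\label{eq:additive}
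K(v,w)=x_v+x_w+c\qquad\text{for all distinct }v,w\ne h.
\end{equation}

If $h$ is isolated, then $K$ is constant on $G-h$.
So $G-h$ is complete or edgeless, and we are done.
Otherwise, let $a$ be a neighbor of $h$.
\begin{itemize}
\item Suppose that $G-h$ has no edge.
Then $G$ is a star with center $h$ plus isolated nodes.
If $z$ is isolated, \eqref{eq:additive} for $a$ and $z$ gives $c=-f(1)$.
A fourth node $v$ is either isolated, giving $K(v,z)<0$, or adjacent to $h$, giving $K(a,v)=f(1)$.
Both are impossible, so $G$ is a star.
\item Suppose that $G-h$ has an edge and $h$ has at least two neighbors.
By \eqref{eq:additive}, the edges of $G-h$ are exactly the pairs maximizing $x_v+x_w$, that is, the pairs of neighbors of $h$.
So $G$ is a clique plus isolated nodes, and $c=-f(1)$.
Two isolated nodes would have $K<0$, so there is at most one.
\item Suppose that $G-h$ has an edge and $a$ is the only neighbor of $h$.
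Every maximizing pair contains $a$, so $G$ is a star with center $a$ plus isolated nodes.
An edge of $G-h$ gives $c=-f(2)$.
An isolated node $z$ would have $K(a,z)=f(1)-f(2)>0$, so $G$ is a star.
\end{itemize}
This proves (i).

For the last statement, take a profile with $|V|-1$ agents and no stable assignment, and add a large constant $\theta$ to all utilities between distinct agents.
The gain from jumping from $v$ to the empty node $h$ changes by $\theta\bigl(\sum_{w\ne h}K(h,w)-\sum_{w\ne v}K(v,w)\bigr)$.
This is zero if $G$ is vertex-transitive.
\end{proof}

Thus non-negative utilities can be unstable on every cycle with at least four nodes.
In contrast, if each agent has at most one friend, only instances with three or five agents can fail on a cycle \citep[Theorem~4.3]{BS24}.

The characterization of friendship graphs is now short.

\begin{theorem}\label{thm:friendship}
For any distance factor function and any directed graph $D$ without loops, the following are equivalent.
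\begin{enumerate}[(i)]
\item $D$ has no directed cycle of length at least three.
\item For every non-negative profile with friendship graph $D$, the jump dynamics converges on every topology.
\item Every such profile has a stable assignment on every connected topology.
\end{enumerate}
\end{theorem}

\begin{proof}
A non-negative profile has no conflict, and under (i) it has no twisted cycle.
So Lemma~\ref{lem:obstruction} and Theorem~\ref{thm:positive} give (ii), which implies (iii).

Now suppose that $D$ has a directed cycle of length at least three.
Give its arcs utility $1$, and give all other arcs a utility $\varepsilon$ with $0<\varepsilon nf(1)<f(1)-f(2)$.
Take a connected graph with minimum degree at least $n$ and no cycle of length at most $n$; such graphs exist for every $n$ \citep{ES63}.
In any assignment, some agent on the directed cycle is not adjacent to her successor.
The successor has an empty neighboring node.
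By jumping there, the agent gains at least $f(1)-f(2)$ from her successor and loses at most $\varepsilon nf(1)$ from the others.
\end{proof}

\section{Dynamics}
\label{sec:dynamics}

For convergence, we obtain a characterization of individual profiles with no restriction on signs.

\begin{theorem}
For the reciprocal distance factor function, the jump dynamics of a profile converges on every connected topology if and only if the profile is layer-symmetric.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:positive}, it suffices to consider a profile that is not layer-symmetric.
Let $X=N\times\{+1,-1\}$.
We will define a symmetric function $\kappa\colon X\times X\to[-1,1]$ and take the path realization of $d=\lceil L/(3+\kappa)\rceil$.
The numbers $L/(3+\kappa)$ differ by a factor of at most two, so $d$ satisfies the triangle inequality.
Moreover, $LK\to3+\kappa$ on $X$ as $L\to\infty$.

Consider the assignments that put each agent $i$ at a node $(i,s_i)$.
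It suffices to show that in each of them, some agent strictly gains by changing the sign of $s_i$ when $K$ is replaced by $\kappa$.
For large $L$, these jumps are then beneficial, and they form an infinite sequence.
All values of $\kappa$ not specified below are $0$.

For a conflict, put $\kappa((1,s),(2,s'))=ss'$.
One of the two agents wants equal signs and the other wants opposite signs.

For a twisted cycle, scale the numbers in \eqref{eq:twist} so that $\sigma_t\le1$.
Choose signs $\varepsilon_t$ with $\prod_t\varepsilon_tu_t(t+1)<0$, and put $\kappa((t,s),(t+1,s'))=\varepsilon_t\sigma_tss'$.
Agent $t$ receives
\[
s_t\bigl(\varepsilon_t\sigma_tu_t(t+1)s_{t+1}+\varepsilon_{t-1}\sigma_{t-1}u_t(t-1)s_{t-1}\bigr).
\]
The product over $t$ of the terms $\varepsilon_tu_t(t+1)s_ts_{t+1}$ is negative, so one of them is negative.
By \eqref{eq:twist}, that agent has a negative payoff and gains by changing her sign.
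\end{proof}

Even when the dynamics converges, it may be slow.
\citet[Theorem~5.2]{BS24} constructed exponentially long sequences on topologies with many components, and conjectured that a constant number suffices.
A variant of their construction needs only one.

\begin{proposition}
For any distance factor function and any $n\ge4$, there is a TDG with $n$ agents, non-negative utilities, an acyclic friendship graph, and a connected topology with $3n+1$ nodes that admits a sequence of at least $(4/3)^{n-4}$ beneficial jumps.
\end{proposition}

\begin{proof}
Take three cliques of size $n$ and one node adjacent to all others.
Each clique holds a \emph{host}, who has utility $0$ for everyone.
Agents $a_0,\dots,a_{n-4}$ start in the first clique.
Agent $a_0$ has utility $1$ for the second host and makes one jump to join her.
For $j\ge1$, agent $a_j$ has utility $2$ for $a_{j-1}$ and utility $1$ for one host, chosen as follows.
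All other utilities are $0$.

Suppose that we have a sequence of jumps by $a_0,\dots,a_{j-1}$ in which $a_{j-1}$ changes cliques $T$ times.
Each of her jumps avoids one of the three cliques, so some clique is avoided by at least $T/3$ of them.
Let $a_j$ like the host of this clique.
After each jump of $a_{j-1}$, let $a_j$ follow her.
If that jump avoided the chosen clique, let $a_j$ first visit the host.
All these jumps are beneficial, and they do not affect the utilities of the earlier agents.
So $a_j$ changes cliques at least $4T/3$ times, and the claim follows by induction.
\end{proof}

\section{Discussion}

We have shown that symmetry within layers is the exact limit of existence theorems for TDGs that are closed under forming teams.
Beyond this limit, an arbitrarily small asymmetry already leads to instability and \NP-hardness on a very simple topology.
We have also characterized the topology graphs and the friendship graphs that guarantee existence and convergence.

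Several questions remain open.
Theorem~\ref{thm:topology} concerns arbitrary utilities, and for non-negative utilities it settles only the vertex-transitive graphs.
In particular, we do not know whether every non-negative profile has a stable assignment on a path.
The example after Theorem~\ref{thm:single} shows that a characterization of existence for all individual profiles must go beyond layer symmetry.
It would be interesting to know whether Theorem~\ref{thm:main} holds with three rooms, or on general topologies with teams of identical copies.
Finally, since exact stability is so fragile, one may ask whether non-negative utilities on a connected topology always admit an assignment in which no jump improves an agent's utility by more than a constant factor, say for the reciprocal distance factor function.

\end{document}
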